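\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\Ddim}{\dim_\triangle}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Parametric Lelek maps]{A short proof of the theorem on parametric Lelek maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{dimension, light maps, Lelek maps, perfect maps, $AP(n,0)$-spaces}

\subjclass{Primary 54F45; Secondary 55M10}

\begin{abstract}
Let $f\colon X\to Y$ be a perfect map with $\Ddim(f)\leq m$ and let $M$ be a
completely metrizable $AP(n,0)$-space. Banakh and Valov proved that every
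simplicially factorizable map $X\to M$ is homotopically approximated by maps
from a $G_\delta$-set whose members are $(m-n)$-dimensional Lelek maps on all
fibers of $f$. We give a short proof of this theorem and of its local version.
Instead of replacing $f$ by a $PL$-map, we construct approximations near single
fibers and use them on pairwise disjoint layers, so that they never have to be
matched.
\end{abstract}

\maketitle

\section{Introduction}

Maps are continuous throughout, and spaces are metrizable, except for simplicial
complexes, which carry the $CW$-topology. We write $\I=[0,1]$. A map is
$0$-dimensional, or light, if its fibers have dimension $\leq0$.

A map $g$ of a compactum is a {\em $k$-dimensional Lelek map}, $k\geq1$, if the
non-trivial continua lying in its fibers have a union of dimension $\leq k$. For
$k\leq 0$ the term means that $g$ is $0$-dimensional. Such maps go back to Lelek
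\cite{le}. Levin \cite{l} showed that a typical map from an $m$-dimensional
compactum into $\I^n$ is an $(m-n)$-dimensional Lelek map, and Kato and
Matsuhashi \cite{km} extended this to complete $ANR$'s of piecewise embedding
dimension $\geq n$. Banakh and Valov \cite{bv} isolated the property of the
target which is responsible for these results. A space $M$ belongs to $AP(n,0)$
if every map $\I^n\to M$ can be deformed to a $0$-dimensional map by an
arbitrarily small homotopy. The main result of \cite{bv} is the following
parametric theorem, and our aim is to give a short proof of it.

\begin{thm}[Banakh--Valov]\label{main}
Suppose that $f\colon X\to Y$ is a perfect map of metrizable spaces,
$\Ddim(f)\leq m$, and $M$ is a completely metrizable $AP(n,0)$-space. Then
$C(X,M)$ has a $G_\delta$-subset $\HH$ with the following properties:
\begin{itemize}
\item each simplicially factorizable map $X\to M$ is homotopically approximated
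by maps from $\HH$;
\item $g|f^{-1}(y)$ is an $(m-n)$-dimensional Lelek map whenever $g\in\HH$ and
$y\in Y$.
\end{itemize}
\end{thm}

The terminology is that of \cite{bv}. The inequality $\Ddim(f)\leq m$ says that
some map $\lambda\colon X\to\I^m$ is $0$-dimensional on each fiber of $f$. A map
is {\em simplicially factorizable} if it is a composition $X\to L\to M$ with $L$
a simplicial complex.

Fix a compatible metric $\varrho$ on $M$. The space $C(X,M)$ of maps from $X$ to
$M$ has the source limitation topology, in which the sets
$\{h:\varrho(h(x),g(x))<\e(x)\text{ for all }x\}$, $\e\in C(X,(0,1])$, form a
neighborhood base at $g$. Two maps are {\em $\e$-homotopic} if they are joined
by a homotopy in which the track of each point $x$ has diameter $<\e(x)$. A map
is {\em homotopically approximated} by maps from $\HH$ if, for each
$\e\in C(X,(0,1])$, it is $\e$-homotopic to a member of $\HH$. Neither the
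topology of $C(X,M)$ (see \cite{nk}) nor the $AP(n,0)$-property depends on
$\varrho$, and enlarging $\varrho$ only strengthens the approximation statement.
So, adding a complete compatible metric to $\varrho$, we may assume that
$\varrho$ is complete.

The proof in \cite{bv}, the only one known to us, first replaces $f$ by a
$PL$-map between possibly infinite complexes. This rests on an approximation
theorem for perfect maps from \cite{bv1}. For finite complexes it then invokes
the theorem of Pasynkov \cite{bp} and Toru\'nczyk \cite{ht}, which provides an
$(n-1)$-dimensional $\sigma$-compact set whose removal lowers the dimension of
the map to $m-n$. A relative version of the finite case and an induction over
skeleta complete the argument.

We need none of these steps. Let $A=\lambda^{-1}(P)$, where $P\subset\I^m$ is a
rational coordinate plane of dimension $\leq n-1$, and let $\psi\colon X\to\I$
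vanish exactly on $A$. The set $A$ may be infinite-dimensional, but it meets
each fiber of $f$ in a compactum of dimension $\leq n-1$. Near one such
compactum, a given map has an approximation $h$ such that $\psi$ is constant on
the continua in the fibers of $h$. Now, a continuum which leaves $A$ passes
through all small levels of $\psi$. Hence it suffices to use each local
approximation on one thin layer $\psi^{-1}(J)$, and disjoint intervals $J$ give
disjoint layers. In this way we obtain maps $g$ for which no continuum in a set
$f^{-1}(y)\cap g^{-1}(z)$ can leave any of the sets $A$. A non-trivial such
continuum then cannot meet any of them, and Hurewicz's theorem gives the required
estimate.

Several ingredients are borrowed. The plan of keeping non-trivial continua away
from a prescribed $F_\sigma$-set is due to Levin \cite{l}. The use of the product
of an $(n-1)$-dimensional polyhedron with $\I$ in Lemma \ref{local} comes from
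\cite[Theorem 2.2]{km} and \cite[Proposition 2.4]{bv}. Placing sets at different
levels is reminiscent of Sternfeld's construction of $0$-dimensional subsets of
$Y\times\I$, see \cite{st} and \cite[Proposition 4.1]{ll}. What shortens the
proof is Proposition \ref{layers}, where $A$ has to be of small dimension only
fiberwise, together with the way it is applied to rational planes.

Section 2 lists the classical theorems we use and proves some routine facts about
function spaces. In Section 3 we prove a general form of Theorem \ref{main},
which also contains the local version \cite[Theorem 3.1]{bv}. As a by-product,
we obtain Levin's inequality $\Ddim(f)\leq\dim f+1$ \cite{lev} for perfect maps
between arbitrary metrizable spaces.

\section{Preliminary results}

From now on $(M,\varrho)$ is a complete metric space, and $M_n$ denotes the union
of all open subsets of $M$ with the $AP(n,0)$-property. Closed sets
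$F\subset M_n$ appear below only for the sake of the local version. For Theorem
\ref{main} one can read $F=M_n=M$ everywhere.

Besides elementary properties of dimension and of continua, we use the following
classical results, see \cite{ae}, \cite[Chapter III]{hu}, \cite{en} and
\cite{en1}.

\begin{itemize}
\item[(A)] (Arens--Eells) Every metrizable space embeds as a closed subset in a
normed space.
\item[(B)] (Dugundji) A map from a closed subset of a metrizable space into a
simplicial complex extends over a neighborhood of that subset.
\item[(C)] (Stone) Every open cover of a metrizable space is refined by a locally
finite closed cover which is a countable union of disjoint families.
\item[(D)] (Janiszewski) If $T$ is a proper closed subset of a continuum $C$,
then each component of $T$ meets the boundary of $T$ in $C$.
\item[(E)] (Hurewicz) If $Z\to Z'$ is a closed $0$-dimensional map of separable
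metrizable spaces, then $\dim Z\leq\dim Z'$.
\item[(F)] (N\"obeling) For $k\geq0$, the set $N_k$ of points of $\I^m$ with at
most $k$ rational coordinates has dimension $\leq k$.
\end{itemize}

\begin{lem}\label{cut}
Let $T\subset U\subset X$ with $T$ closed and $U$ open, and let $g\in C(X,M)$.
If $h\in C(U,M)$ is $\e$-homotopic to $g|U$, then $g$ is $\e$-homotopic to a map
which agrees with $h$ on $T$.
\end{lem}

\begin{proof}
Let $H$ be an $\e$-homotopy from $g|U$ to $h$. Take $u\colon X\to\I$ equal to $1$
on $T$ and with closed support in $U$. The required homotopy is $H(x,tu(x))$ for
$x\in U$ and is stationary outside $U$.
\end{proof}

The next lemma is the homotopical form of Baire's theorem from
\cite[Lemma 2.2]{bv}. We include its proof.

\begin{lem}\label{baire}
Let $\G\subset C(X,M)$ and let $\U_1,\U_2,\dots$ be open in $C(X,M)$. Suppose
that, for each $i$, every map from $\G$ is homotopically approximated by maps
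from $\G\cap\U_i$. Then every map from $\G$ is homotopically approximated by maps
from $\bigcap_i\U_i$.
\end{lem}

\begin{proof}
Given $g_0\in\G$ and $\e\in C(X,(0,1])$, put $\e_0=\e/3$. Choose inductively a
map $g_i\in\G\cap\U_i$ which is $\e_{i-1}$-homotopic to $g_{i-1}$, and then a
continuous positive function $\e_i\leq\e_{i-1}/2$ such that $\U_i$ contains all
maps $3\e_i$-close to $g_i$. Run the $i$-th homotopy during the interval
$[1-2^{1-i},1-2^{-i}]$. From the moment $1-2^{-i}$ on, the track of $x$ has
diameter $\leq2\e_i(x)\leq2^{-i}$. Since $\varrho$ is complete, the homotopy
extends continuously to the moment $1$. Its final map is within $2\e_i$ of $g_i$,
so it lies in every $\U_i$. The whole track of $x$ has diameter
$\leq2\e_0(x)<\e(x)$.
\end{proof}

Let $f\colon X\to Y$ be a perfect map and let $A,B\subset X$ and $F\subset M$ be
closed. We denote by $\HH_f(A,B,F)$ the set of all $g\in C(X,M)$ such that no set
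$f^{-1}(y)\cap g^{-1}(z)$ with $y\in Y$ and $z\in F$ contains a continuum meeting
both $A$ and $B$. If $X$ is compact and $f$ is constant, we omit the index $f$.

\begin{lem}\label{open}
The set $\HH_f(A,B,F)$ is open in $C(X,M)$.
\end{lem}

\begin{proof}
Fix $g\in\HH_f(A,B,F)$ and a metric $d$ on $Y$. Consider all pairs $(C,z)$, where
$z\in F$ and $C$ is a continuum which lies in a fiber of $f$ and meets both $A$
and $B$. We may assume that such pairs exist. The function
$$\delta(y)=\inf_{(C,z)}\Big(d\big(y,f(C)\big)+\max_{x\in C}\varrho(g(x),z)\Big)$$
is $1$-Lipschitz on $Y$.

Suppose $\delta(y)=0$. Take pairs $(C_i,z_i)$ for which the expression in
parentheses tends to $0$. All $C_i$ lie in the compactum
$f^{-1}\big(\{y\}\cup\bigcup_if(C_i)\big)$. So we may assume that they converge
in the Hausdorff metric to a continuum $C\subset f^{-1}(y)$, which meets $A$ and
$B$. Every $x\in C$ is a limit of points $x_i\in C_i$, whence $z_i\to g(x)$. Thus
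$g(C)$ is a single point of $F$, contrary to the choice of $g$.

Therefore $\delta>0$. If $\varrho(h(x),g(x))<\delta(f(x))$ for all $x$, then
$h\in\HH_f(A,B,F)$. Indeed, a pair $(C,z)$ with
$C\subset f^{-1}(y)\cap h^{-1}(z)$ would give
$\max_{x\in C}\varrho(g(x),z)<\delta(y)$, which contradicts the definition of
$\delta$.
\end{proof}

The $AP(n,0)$-property enters the proof only through the following proposition.
It is a local form of the polyhedral case of \cite[Proposition 2.3]{bv}. We treat
the simplexes separately, as is done in \cite[Theorem 2.9]{bv2}.

\begin{pro}\label{poly}
Let $K$ be a compact polyhedron with $\dim K\leq n$ and let $F\subset M_n$ be
closed in $M$. Then every map $h\colon K\to M$ is homotopically approximated by
maps $q$ with $\dim q^{-1}(z)\leq0$ for all $z\in F$.
\end{pro}

\begin{proof}
Triangulate $K$ so finely that $h$ sends each simplex $\sigma$ into an open set
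$W_\sigma$ which either misses $F$ or has the $AP(n,0)$-property. The maps $q$
with $q(\sigma)\subset W_\sigma$ for all $\sigma$ form an open neighborhood $\G$
of $h$. For each $\sigma$, let $(A,B)$ run over the pairs of disjoint closures of
members of a countable base of $\sigma$. This gives countably many sets
$$\U(\sigma,A,B)=\{q\in C(K,M):q|\sigma\in\HH(A,B,F)\},$$
which are open by Lemma \ref{open}. If $q$ belongs to all of them and $z\in F$,
then the compacta $\sigma\cap q^{-1}(z)$ contain no non-trivial continua. So they
have dimension $\leq0$, and by the sum theorem so does $q^{-1}(z)$.

By Lemma \ref{baire}, it remains to approximate any $q\in\G$ homotopically by
maps from $\G\cap\U(\sigma,A,B)$. If $W_\sigma$ misses $F$, then $q$ itself
belongs to this set. Otherwise $W_\sigma\in AP(n,0)$. Since $\sigma$ embeds in
$\I^n$ as a retract, for each $\eta>0$ there is an $\eta$-homotopy from
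$q|\sigma$ to a $0$-dimensional map. Extend it to a homotopy of $q$ by the
Homotopy Extension Theorem. The extension is still an $\eta$-homotopy over some
neighborhood of $\sigma$. So Lemma \ref{cut} gives a map $q'$ which is
$\eta$-homotopic to $q$ and $0$-dimensional on $\sigma$. Then
$q'\in\U(\sigma,A,B)$, and $q'\in\G$ if $\eta$ is small.
\end{proof}

\section{Parametric Lelek maps}

This section is devoted to the following theorem.

\begin{thm}\label{general}
Let $f\colon X\to Y$ be a perfect map of metrizable spaces with $\Ddim(f)\leq m$,
and let $M$ be a complete metric space. Then $C(X,M)$ has a $G_\delta$-subset
$\HH$ with the following properties:
\begin{itemize}
\item each simplicially factorizable map $X\to M$ is homotopically approximated
by maps from $\HH$;
\item if $g\in\HH$, $y\in Y$, $n\geq0$ and $F\subset M_n$ is closed in $M$, then
the restriction of $g$ to $f^{-1}(y)\cap g^{-1}(F)$ is an $(m-n)$-dimensional
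Lelek map.
\end{itemize}
\end{thm}

Theorem \ref{main} is the case $F=M$. The local version \cite[Theorem 3.1]{bv}
concerns locally finite open covers $\{G_\nu\}$ and $\{W_\nu\}$ of $M$ with
$\overline G_\nu\subset W_\nu\in AP(n_\nu,0)$. It is obtained by taking
$F=\overline G_\nu$ and $n=n_\nu$.

We begin with an approximation near a single compactum.

\begin{lem}\label{local}
Let $\Omega$ be an open subset of a normed space $E$, let $Z\subset\Omega$ be a
compactum with $\dim Z\leq n-1$, and let $F\subset M_n$ be closed in $M$. Given
maps $g\colon\Omega\to M$, $\e\colon\Omega\to(0,1]$ and
$\psi\colon\Omega\to\I$, there are an open set $U$ with
$Z\subset U\subset\Omega$ and a map $h\colon U\to M$, $\e$-homotopic to $g|U$,
such that $\psi$ is constant on every continuum contained in a fiber $h^{-1}(z)$
with $z\in F$.
\end{lem}

\begin{proof}
We may assume that $Z\neq\emptyset$. By compactness there are $c,r>0$ such that
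every ball $O$ of radius $2r$ centered in $Z$ satisfies $O\subset\Omega$,
$\e|O>2c$ and $\diam g(O)<c$. Cover $Z$ by open subsets $U_1,\dots,U_k$ of $E$,
of diameter $<r$, so that no point lies in more than $n$ of them and each $U_i$
contains a point $a_i\in Z$. (Take small neighborhoods of the members of a closed
cover of $Z$ with these properties.) Put $U=\bigcup_iU_i$. The nerve $K$ of this
family has dimension $\leq n-1$. Let $\kappa\colon U\to K$ be a canonical map,
and let $p\colon K\to E$ be linear on simplexes and send the vertex $U_i$ to
$a_i$.

If $x\in U_i$, then $x$ and all the points $a_j$ with $x\in U_j$ lie in the ball
of radius $2r$ about $a_i$. It follows that $p(K)\subset\Omega$ and that the
segment from $x$ to $p(\kappa(x))$ lies in this ball. Hence $g|U$ is
$c$-homotopic to $g\circ p\circ\kappa$.

Since $\dim(K\times\I)\leq n$, Proposition \ref{poly} shows that the map
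$(w,t)\mapsto g(p(w))$ is $c$-homotopic to a map $q\colon K\times\I\to M$ whose
fibers over $F$ have dimension $\leq0$. Define
$$h(x)=q\big(\kappa(x),\psi(x)\big),\qquad x\in U.$$
This map is $2c$-homotopic, hence $\e$-homotopic, to $g|U$. If
$C\subset h^{-1}(z)$ is a continuum and $z\in F$, then $(\kappa,\psi)(C)$ is a
continuum in $q^{-1}(z)$, that is, a point. So $\psi$ is constant on $C$.
\end{proof}

Let $f\colon X\to Y$ be a perfect map. A triple of closed sets $A,B\subset X$ and
$F\subset M$ will be called {\em admissible} if $A\cap B=\emptyset$ and, for some
$n\geq1$,
$$F\subset M_n\quad\text{and}\quad
\dim\big(A\cap f^{-1}(y)\big)\leq n-1\ \text{ for all }y\in Y.$$

\begin{pro}\label{layers}
Let $\HH$ be the intersection of the sets $\HH_f(A,B,F)$ over a countable family
of admissible triples. Then $\HH$ is a $G_\delta$-set, and every simplicially
factorizable map $X\to M$ is homotopically approximated by maps from $\HH$.
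\end{pro}

\begin{proof}
The first assertion follows from Lemma \ref{open}. By (A), we may regard $X$ as a
closed subset of a normed space. By (B), a given simplicially factorizable map
extends over an open neighborhood $\Omega$ of $X$. Also, every
$\e\in C(X,(0,1])$ extends to a map $\Omega\to(0,1]$. So Lemma \ref{baire}, with
$\G=\{g|X:g\in C(\Omega,M)\}$, reduces the second assertion to the following
claim.

\smallskip
{\em Claim. Let $(A,B,F)$ be admissible, $g\in C(\Omega,M)$ and
$\e\in C(\Omega,(0,1])$. Then $g$ is $\e$-homotopic to a map $g'$ with
$g'|X\in\HH_f(A,B,F)$.}
\smallskip

Take $\psi\colon\Omega\to\I$ with $\psi^{-1}(0)=A$ and $\psi=1$ on $B$. For each
$y\in Y$, apply Lemma \ref{local} to $Z=A\cap f^{-1}(y)$ and denote the resulting
set and map by $U_y$ and $h_y$. The function $\psi$ is positive on the compactum
$f^{-1}(y)\setminus U_y$, so it exceeds some $t_y\in(0,1)$ there. Thus the closed
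set $\{x\in X\setminus U_y:\psi(x)\leq t_y\}$ misses $f^{-1}(y)$. As $f$ is
closed, $y$ has an open neighborhood $V_y$ with
\begin{equation}\label{tube}
f^{-1}(V_y)\cap\psi^{-1}([0,t_y])\subset U_y.
\end{equation}

By (C), there is a locally finite closed cover $\{D_s:s\in S\}$ of $Y$ with
$D_s\subset V_{y(s)}$ for suitable points $y(s)$, where $S$ is the disjoint union
of sets $S_1,S_2,\dots$ and each family $\{D_s:s\in S_k\}$ is disjoint. Split the
pairwise disjoint intervals $[2^{-2i-1},2^{-2i}]$, $i\geq1$, into infinite
families $\mathcal J_1,\mathcal J_2,\dots$ having no members in common. For
$s\in S_k$ choose $J_s\in\mathcal J_k$ with $J_s\subset[0,t_{y(s)}]$, and
consider the layer
$$T_s=f^{-1}(D_s)\cap\psi^{-1}(J_s).$$
By \eqref{tube}, $T_s\subset U_{y(s)}$. The layers are pairwise disjoint: if
$s\neq s'$ belong to the same $S_k$, then $D_s\cap D_{s'}=\emptyset$, and if they
belong to different ones, then $J_s\cap J_{s'}=\emptyset$. They also form a
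locally finite family of closed subsets of $X$, hence of $\Omega$.

Consequently, $T=\bigcup_sT_s$ is closed in $\Omega$, and there are pairwise
disjoint open sets $O_s$ with $T_s\subset O_s\subset U_{y(s)}$. The maps
$h_{y(s)}|O_s$ together form a map on $\bigcup_sO_s$ which is $\e$-homotopic to
the restriction of $g$. By Lemma \ref{cut}, $g$ is $\e$-homotopic to a map $g'$
with
$$g'|T_s=h_{y(s)}|T_s\quad\text{for all }s\in S.$$

Suppose that a continuum $C\subset f^{-1}(y)$ meets both $A$ and $B$, and that
$g'(C)=\{z\}$ with $z\in F$. Choose $s$ with $y\in D_s$, so that
$C\cap T_s=C\cap\psi^{-1}(J_s)$. Since $\psi(C)=\I$, there is a point $x\in C$
for which $\psi(x)$ is the midpoint of $J_s$. By (D), the component $C'$ of $x$
in $C\cap T_s$ contains a point at which $\psi$ equals an endpoint of $J_s$. So
$\psi$ is not constant on $C'$, although $C'\subset h_{y(s)}^{-1}(z)$. This
contradicts the choice of $h_{y(s)}$ and proves the claim.
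\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix a map $\lambda\colon X\to\I^m$ which is $0$-dimensional on each fiber of $f$.
The fibers are compact, so the map $f^{-1}(y)\cap\lambda^{-1}(Q)\to Q$ induced by
$\lambda$ is closed for every $Q\subset\I^m$. By (E),
\begin{equation}\label{hur}
\dim\big(f^{-1}(y)\cap\lambda^{-1}(Q)\big)\leq\dim Q
\quad\text{for all }y\in Y,\ Q\subset\I^m.
\end{equation}

By a {\em rational plane} of dimension $k$, where $0\leq k\leq m$, we mean a
subset of $\I^m$ obtained by assigning rational values from $\I$ to $m-k$ of the
coordinates. Write each open set $M_n$ as a union of closed subsets
$F_{n1},F_{n2},\dots$ of $M$. For all $n,i,j\geq1$ and all rational planes $P$ of
dimension $\leq n-1$, consider the triple
$$A=\lambda^{-1}(P),\qquad B=\{x\in X:\dist(\lambda(x),P)\geq1/j\},\qquad
F=F_{ni}.$$
There are countably many such triples, and they are admissible by \eqref{hur}.
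Let $\HH$ be the corresponding set from Proposition \ref{layers}. Only the second
property in the theorem remains to be checked.

Let $g\in\HH$ and let $C\subset f^{-1}(y)\cap g^{-1}(z)$ be a non-trivial
continuum, where $z\in M_n$. Then $\lambda(C)$ is a non-trivial continuum. By the
definition of $\HH$, it is contained in every rational plane of dimension
$\leq n-1$ that it meets.

We claim that it meets no such plane. Otherwise, let $P$ be one of the least
dimension among those it meets. Then $\lambda(C)\subset P$. Some coordinate is
non-constant on $\lambda(C)$. This coordinate is not among those fixed on $P$,
and by connectedness it takes a rational value on $\lambda(C)$. Fixing it at this
value, we get a rational plane of smaller dimension which meets $\lambda(C)$, a
contradiction.

A point with $r$ rational coordinates lies in a rational plane of dimension
$m-r$. Hence every point of $\lambda(C)$ has at most $m-n$ rational coordinates.
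For $n>m$ this is impossible, and for $n=m$ it is impossible because
$\dim N_0\leq0$. So, if $n\geq m$, there are no such continua $C$, and all the
compacta $f^{-1}(y)\cap g^{-1}(z)$ with $z\in M_n$ have dimension $\leq0$. If
$n<m$, then all such continua lie in $f^{-1}(y)\cap\lambda^{-1}(N_{m-n})$. This
set has dimension $\leq m-n$ by \eqref{hur} and (F), which completes the proof.
\end{proof}

Proposition \ref{layers} makes no assumption on $\Ddim(f)$, so it also applies
when only the dimension of the fibers is known. For compact spaces, the
inequality in the next corollary is due to Levin \cite{lev}.

\begin{cor}
Let $f\colon X\to Y$ be a perfect map of metrizable spaces with $\dim f\leq n-1$,
and let $M\in AP(n,0)$ be completely metrizable. Then every simplicially
factorizable map $X\to M$ is homotopically approximated by maps which are
$0$-dimensional on all fibers of $f$. In particular, $\Ddim(f)\leq\dim f+1$.
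\end{cor}

\begin{proof}
Take a base $\bigcup_k\mathcal B_k$ of $X$ with each family $\mathcal B_k$
disjoint. Let $B_k$ be the complement of the open set $\bigcup\mathcal B_k$, and
write this open set as a union of closed sets $A_{k1},A_{k2},\dots$ of $X$. All
triples $(A_{kj},B_k,M)$ are admissible. A non-trivial continuum meets a member
of some $\mathcal B_k$ without being contained in it, so it meets $B_k$ and one
of the sets $A_{kj}$. Hence the maps from $\bigcap_{k,j}\HH_f(A_{kj},B_k,M)$ are
$0$-dimensional on the fibers of $f$, and Proposition \ref{layers} applies. For
the last assertion, approximate a constant map into $M=\I^n$. This cube belongs
to $AP(n,0)$, since $PL$-maps $\I^n\to\I^n$ in general position have finite
fibers.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ae} R. Arens and J. Eells, {\em On embedding uniform and topological
spaces}, Pacific J. Math. {\bf 6} (1956), 397--403.

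\bibitem{bv} T. Banakh and V. Valov, {\em Approximation by light maps and
parametric Lelek maps}, Topology Appl. {\bf 157} (2010), 2325--2341. Statement
numbers refer to arXiv:0801.3107.

\bibitem{bv2} T. Banakh and V. Valov, {\em Spaces with fibered approximation
property in dimension $n$}, Cent. Eur. J. Math. {\bf 8} (2010), 411--420;
arXiv:1001.2522.

\bibitem{bv1} T. Banakh and V. Valov, {\em General position properties in
fiberwise geometric topology}, Dissertationes Math. {\bf 491} (2013).

\bibitem{en} R. Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{en1} R. Engelking, {\em Theory of Dimensions, Finite and Infinite},
Heldermann, Lemgo, 1995.

\bibitem{hu} S.-T. Hu, {\em Theory of Retracts}, Wayne State University Press,
Detroit, 1965.

\bibitem{km} H. Kato and E. Matsuhashi, {\em Lelek maps and $n$-dimensional maps
from compacta to polyhedra}, Topology Appl. {\bf 153} (2006), 1241--1248.

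\bibitem{nk} N. Krikorian, {\em A note concerning the fine topology on function
spaces}, Compositio Math. {\bf 21} (1969), 343--348.

\bibitem{le} A. Lelek, {\em On mappings that change dimension of spheres},
Colloq. Math. {\bf 10} (1963), 45--48.

\bibitem{lev} M. Levin, {\em Bing maps and finite-dimensional maps}, Fund. Math.
{\bf 151} (1996), 47--52.

\bibitem{l} M. Levin, {\em Certain finite-dimensional maps and their application
to hyperspaces}, Israel J. Math. {\bf 105} (1998), 257--262.

\bibitem{ll} M. Levin and W. Lewis, {\em Some mapping theorems for extensional
dimension}, Israel J. Math. {\bf 133} (2003), 61--76.

\bibitem{bp} B. Pasynkov, {\em On geometry of continuous maps of
finite-dimensional compact metric spaces}, Proc. Steklov Inst. Math. {\bf 212}
(1996), 138--162.

\bibitem{st} Y. Sternfeld, {\em On finite-dimensional maps and other maps with
``small'' fibers}, Fund. Math. {\bf 147} (1995), 127--133.

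\bibitem{ht} H. Toru\'nczyk, {\em Finite-to-one restrictions of continuous
functions}, Fund. Math. {\bf 125} (1985), 237--249.

\end{thebibliography}

\end{document}
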